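\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\vac}{|0\rangle}
\newcommand{\pa}{\partial}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\hW}{\widehat W}
\newcommand{\hw}{\widehat w}
\newcommand{\hyp}[5]{{}_{#1}F_{#2}\!\left(\begin{matrix}#3\\ #4\end{matrix}\,;\,#5\right)}

\begin{document}

\begin{center}
{\Large\bf Higher Spin Currents of Arbitrary Spin\\[3mm]
in the Orthogonal Coset Theory}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{8mm}
\centerline{\bf Abstract}
\vspace{3mm}

All chiral currents of the coset $(D_N^{(1)}\oplus D_N^{(1)},D_N^{(1)})$ at levels $(k_1,k_2)$ are expressed through the WZW currents by one finite formula. For every even spin $s$, the unique quasiprimary current that couples to the scalar $(v;0)$ is written as a trace with factorized coefficients. Its two-point function and its three-point functions with two scalars are found in closed form for finite $N$, $k_1$ and $k_2$. The scalars may carry any rectangular tensor representation, including the vector and the adjoint. A finite recursion turns these currents into Virasoro primaries, and the spin $4$ and $6$ primaries are displayed. For $k_1=1$, the large $N$ 't Hooft limit gives the couplings of the $AdS_3$ higher spin theory for all even spins. The stringy limit, in which both levels grow with $N$, is also evaluated. The results hold for $SO(2N+1)$ as well.

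\tableofcontents

\section{Introduction}

The orthogonal version \cite{Ahn1106,GV} of the duality of Gaberdiel and Gopakumar \cite{GG} relates a higher spin theory on $AdS_3$, with one gauge field of each even spin, to the coset
\begin{equation}
\frac{\widehat{SO}(2N)_{k_1}\oplus\widehat{SO}(2N)_{k_2}}{\widehat{SO}(2N)_{k_1+k_2}}
\label{coset}
\end{equation}
at $k_1=1$. When both levels are of order $N$, the central charge is of order $N^2$ and the model is called stringy. In either regime the basic data are the higher spin currents and their three-point functions with the light scalars.

Following \cite{BBSS}, the currents have been found one spin at a time, by writing an ansatz in the numerator currents and solving for its coefficients. After earlier work at $k_1=1$ \cite{Ahn1202,AP}, Ahn \cite{Ahn} obtained in this way a spin $4$ current of (\ref{coset}) for general levels. He computed its three-point functions at finite $N$ for $k_1=1$. He left open the spin $6$ current, the two-point function for general $N$, the eigenvalues in the adjoint representation and the $SO(2N+1)$ case. For the unitary coset the same method has reached spin $5$ \cite{AK}. There Hikida and Uetoko \cite{HU} extracted the first $1/N$ corrections up to spin $8$ from four-point functions, again at $k_1=1$.

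Other approaches do not produce the currents in coset variables. For $k_1=1$, the even spin $W_\infty$ algebra is known abstractly \cite{CGKV,KL} and through free bosons, together with the spin $4$ and $6$ charges of its minimal representations \cite{Pro}. For two general levels, one knows that the chiral algebra is a deformation of the singlet sector of one factor \cite{BS,CL}. Its characters, free field limit and lowest OPEs have been studied in \cite{KS,EP}, mainly for unitary groups.

In this paper the restrictions on the spin and on the first level are both removed. The main results are the following.
\begin{itemize}
\item Every coset current is given by (\ref{lift}) in terms of its part that involves only the first WZW current. The allowed parts are classified by (\ref{allowed}), and the primary ones by (\ref{primarycond}).
\item For each even $s$, an explicit quasiprimary current $W^{(s)}$ is given by (\ref{un}), (\ref{Phi}) and (\ref{Ws}). Its primary version is (\ref{What}).
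\item The eigenvalues of the zero mode of $W^{(s)}$ are (\ref{w0R}) and (\ref{wR0}), for finite $N,k_1,k_2$. The two-point function is one of these eigenvalues, see (\ref{norm}).
\end{itemize}

The tools are known ones. The recursion in section 2.2 is an affine counterpart of the equation of \cite{ABRR} for singular vectors in tensor products, and in section 2.3 it becomes the Knizhnik-Zamolodchikov (KZ) equation \cite{KZ}. Reading off currents from the OPE of a field with itself goes back to \cite{LF}. For the KZ equation in coset models see \cite{KLS}, and for its four-point solutions in WZW models see \cite{KZ,Fuchs}. The block decomposition is used as in \cite{HU}. What is added here is the explicit solution of (\ref{coset}) for all spins and both levels. It needs no identities between the $d$ and $f$ tensors.

Section 2 constructs the currents. Section 3 computes their two- and three-point functions. Section 4 specializes to $k_1=1$, compares with \cite{Ahn} and takes the large $N$ limits. Section 5 lists open problems, and Appendices $A$-$C$ contain the low spin currents and some algebra.

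\section{Higher spin currents in the coset model with levels $(k_1,k_2)$}

The condition that a field be regular with the diagonal current is first solved in general. The solution is then used to build one current of each even spin.

\subsection{Spin $1,2$ currents and conventions}

We allow any integer $2N\geq5$, so that half-integer $N$ describes the odd orthogonal groups. Each level is a positive integer or a positive irrational number, and
\begin{equation}
\ka_i=k_i+2N-2 .
\end{equation}
The generators $t^a$ of the vector representation $v$ are hermitian and antisymmetric, with
\begin{equation}
[t^a,t^b]=if^{abc}t^c,\qquad \tr(t^at^b)=2\delta^{ab},\qquad
t^aXt^a=(\tr X)\,1-X^{\top}
\label{complete}
\end{equation}
for any matrix $X$. Thus $t^at^a=2N-1$ and $f^{abc}f^{abd}=2(2N-2)\delta^{cd}$. The first current obeys
\begin{equation}
[J^a_m,J^b_n]=if^{abc}J^c_{m+n}+k_1m\,\delta^{ab}\delta_{m+n,0},
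\label{KM}
\end{equation}
and the second current $K^a$ obeys the same relation with $k_2$. They differ from the currents of \cite{Ahn} by a factor of $i$.

Let $V_1$ and $V_2$ be the irreducible vacuum modules of $J$ and $K$. We identify states with fields: $J^a_{-m}$ stands for $\pa^{m-1}J^a/(m-1)!$, and products are normal ordered from the right. Each $V_i$ has a nondegenerate symmetric bilinear form, fixed by $(\vac,\vac)=1$ and $(J^a_m\phi,\phi')=-(\phi,J^a_{-m}\phi')$, and likewise for $K$.

A coset current is a state $\Psi\in V_1\otimes V_2$ with
\begin{equation}
(J^a_m+K^a_m)\Psi=0,\qquad m\geq0 .
\label{regular}
\end{equation}
On such states the coset Virasoro modes $L_m$ with $m\geq-1$ equal the sum $L^J_m+L^K_m$ of the two Sugawara modes. The central charge is
\begin{equation}
c=N(2N-1)\left[\frac{k_1}{\ka_1}+\frac{k_2}{\ka_2}-\frac{k_1+k_2}{\ka_1+k_2}\right].
\end{equation}

\subsection{The complete set of coset currents}

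The operator
\begin{equation}
D=\sum_{m\geq1}K^a_{-m}K^a_m=\ka_2L^K_0-\tfrac12K^a_0K^a_0
\label{D}
\end{equation}
is invertible on the states of positive weight in $V_2$. For irrational $k_2$ this holds because the Casimir $K_0^aK_0^a$ has rational eigenvalues. The universal vacuum module then has no singular vectors and equals $V_2$. For integer $k_2$ the module is unitary. A state killed by $D$ is then killed by all positive modes, so it is a multiple of the vacuum.

We solve a slightly more general problem than (\ref{regular}). Let operators ${\cal J}^a_m$, $m\geq0$, satisfy (\ref{KM}) on a vector space $E$, and let $P\in E$ obey ${\cal J}^a_0P=0$. We look for $\Psi_n\in E\otimes V_2$, of weight $n$ in $V_2$, such that
\begin{equation}
\Psi_0=P\otimes\vac,\qquad K^a_m\Psi_n=-{\cal J}^a_m\Psi_{n-m}\quad(m\geq0),
\label{ward}
\end{equation}
with $\Psi_n=0$ for $n<0$. Pairing in the second factor, any solution must satisfy
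\begin{equation}
\big(K^{a_1}_{-m_1}\cdots K^{a_l}_{-m_l}\vac,\Psi_n\big)
={\cal J}^{a_1}_{m_1}\cdots{\cal J}^{a_l}_{m_l}P,\qquad n=m_1+\dots+m_l .
\label{pair}
\end{equation}
Hence there is at most one solution.

For existence, note that $K^a_{-m}\mapsto{\cal J}^a_m$, $m\geq0$, preserves commutators. The right-hand side of (\ref{pair}) therefore defines a linear map $\varphi$ from the universal vacuum module to $E$, with $\varphi(K^a_{-m}\phi)={\cal J}^a_m\varphi(\phi)$. For integer $k_2$, the null states are generated from $(K^\theta_{-1})^{k_2+1}\vac$ by the nonpositive modes, where $\theta$ is the highest root \cite{FZ}. So $\varphi$ descends to $V_2$ exactly when
\begin{equation}
({\cal J}^\theta_1)^{k_2+1}P=0\qquad\text{(no condition for irrational $k_2$)}.
\label{allowed}
\end{equation}
In that case (\ref{pair}) defines $\Psi_n$, because the form is nondegenerate. It solves (\ref{ward}), since
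\[
(\phi,K^a_m\Psi_n)=-\varphi(K^a_{-m}\phi)=-{\cal J}^a_m(\phi,\Psi_{n-m})
\]
for every $\phi$ of weight $n-m$. Finally, we apply $K^a_{-m}$ to (\ref{ward}) and sum over $m\geq1$. This gives a recursion that avoids inverting the Gram matrix:
\begin{equation}
D\Psi_n=-\sum_{m=1}^nK^a_{-m}{\cal J}^a_m\Psi_{n-m}.
\label{rec}
\end{equation}

Now take $E=V_1$ and ${\cal J}=J$, so that (\ref{ward}) is (\ref{regular}). We call $P$ the seed of $\Psi$. It is obtained by dropping all terms that contain $K$. We have shown that \emph{the coset currents of spin $s$ correspond one to one to the singlets $P\in V_1$ of weight $s$ that obey (\ref{allowed}), through}
\begin{equation}
\boxed{\;\Psi=\sum_{l=0}^{s}\Big(-D^{-1}\sum_{m\geq1}K^a_{-m}J^a_m\Big)^l\,P\otimes\vac .\;}
\label{lift}
\end{equation}
Here $D^{-1}$ is the number $(n\ka_2-C/2)^{-1}$ on a component of weight $n$ and Casimir $C$ in $V_2$. The condition (\ref{allowed}) is empty for $s\leq2k_2+1$, because a state of charge $(k_2+1)\theta$ in $V_1$ has weight at least $k_2+1$.

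The primary condition can be tested on the seed, since $L_m\Psi$ is a coset current and vanishes if its seed does. We have $L^K_1\Psi_1=0$ and $2\ka_2L^K_2\Psi_2=K^a_1K^a_1\Psi_2=J^a_1J^a_1\Psi_0$. So the seed of $L_{\pm1}\Psi$ is $L^J_{\pm1}P$, and $\Psi$ is primary if and only if
\begin{equation}
L^J_1P=0,\qquad \Big(L^J_2+\frac1{2\ka_2}J^a_1J^a_1\Big)P=0 .
\label{primarycond}
\end{equation}
Appendix $B$ gives an example.

For $k_1=2N-2$ one may take $E$ to be the Fock space of the adjoint fermions instead. Then (\ref{lift}) also gives all the currents of the ${\cal N}=1$ model, including those of half-integer spin.

\subsection{Higher spin $s$ current}

Let us apply (\ref{ward}) to a single current $J$ of level $k$, with $\ka=k+2N-2$. Take for $E$ the $2N\times2N$ matrices, with $P=1$, ${\cal J}^a_0X=[t^a,X]$ and ${\cal J}^a_mX=t^aX$ for $m\geq1$. These operators satisfy (\ref{KM}), and (\ref{allowed}) holds because $(t^\theta)^2=0$. We obtain matrices $u_n$ of states of weight $n$ with
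\begin{equation}
u_0=1\,\vac,\qquad J^a_0u_n=-[t^a,u_n],\qquad J^a_mu_n=-t^au_{n-m}\quad(m\geq1).
\label{uward}
\end{equation}

Split a matrix as $X=X_0+X_A+X_S$ into its trace, antisymmetric and symmetric traceless parts. By (\ref{complete}),
\begin{equation}
\Gamma X\equiv\tfrac12[t^a,[t^a,X]]=(2N-2)X_A+2NX_S .
\end{equation}
By (\ref{uward}), $\frac12J_0^aJ_0^a$ acts on $u_n$ as $\Gamma$. With the matrix ${\sf J}_m=-t^aJ^a_m$, the recursion (\ref{rec}) becomes
\begin{equation}
(n\ka-\Gamma)u_n=\sum_{m=1}^n{\sf J}_{-m}u_{n-m}.
\label{KZrec}
\end{equation}
Its solution is
\begin{equation}
\begin{gathered}
u_n=\sum_{0<n_1<\dots<n_l=n}
\Delta_{n_l}{\sf J}_{n_{l-1}-n_l}\cdots\Delta_{n_2}{\sf J}_{n_1-n_2}\,\Delta_{n_1}{\sf J}_{-n_1}\vac,\\
\Delta_nX=\frac{X_0}{n\ka}+\frac{X_A}{n\ka-2N+2}+\frac{X_S}{n\ka-2N},
\end{gathered}
\label{un}
\end{equation}
where each $\Delta$ acts on the whole matrix to its right. The operator $\Delta_1$ only meets the antisymmetric matrix ${\sf J}_{-1}\vac$, where it is $1/k$. For $n\geq2$ all three denominators are positive. So (\ref{un}) is regular at every positive level.

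Let $u_n$ be built from $(J,k_1)$ and $\tilde u_n$ from $(K,k_2)$, and set
\begin{equation}
\Phi_n=\frac1{2N}\sum_{i+j=n}\tr\big(u_i^{\top}\tilde u_j\big).
\label{Phi}
\end{equation}
This is a singlet. For $m\geq1$, the mode $J^a_m$ inserts $-(t^a)^\top=t^a$ between the two factors, and $K^a_m$ inserts $-t^a$. The two cancel, so \emph{each $\Phi_n$ is a coset current}. The first ones are $\Phi_0=\vac$, $\Phi_1=0$ and
\begin{equation}
\Phi_2=\frac1{2N}\left[\frac{J^aJ^a}{k_1\ka_1}+\frac{K^aK^a}{k_2\ka_2}-\frac{2J^aK^a}{k_1k_2}\right]
=\frac{\ka_1+k_2}{Nk_1k_2}\,T,
\label{Phi2}
\end{equation}
where $T$ is the coset stress energy tensor.

To find the action of the Virasoro modes, write for $m\geq1$
\[
2\ka L^J_m=\sum_{j=1}^{m-1}J^a_jJ^a_{m-j}+2J^a_0J^a_m+2\sum_{j\geq1}J^a_{-j}J^a_{m+j}.
\]
By (\ref{uward}) and (\ref{KZrec}), the three terms send $u_n$ to $(m-1)(2N-1)u_{n-m}$, to $2\Gamma u_{n-m}$ and to $2((n-m)\ka-\Gamma)u_{n-m}$. Adding the contributions of both currents gives
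\begin{equation}
L_m\Phi_n=\big[n-m+(m-1)h\big]\Phi_{n-m},\qquad
h=\frac{2N-1}2\Big(\frac1{\ka_1}+\frac1{\ka_2}\Big).
\label{chain}
\end{equation}
The number $h$ is the weight of the coset primary $(v;0)$.

In particular,
$L_1\pa^j\Phi_{s-j}=j(2s-j-1)\pa^{j-1}\Phi_{s-j}+(s-j-1)\pa^j\Phi_{s-j-1}$.
These terms cancel in pairs in the combination
\begin{equation}
\boxed{\;W^{(s)}=\sum_{j=0}^{s-2}(-1)^j\binom{s-1}j\frac{(2s-2-j)!}{(2s-2)!}\,\pa^j\Phi_{s-j},\;}
\label{Ws}
\end{equation}
which is therefore \emph{a quasiprimary coset current of spin $s$}. Conversely, $\Phi_n$ is a sum of derivatives of the $W^{(s)}$. The relation $L_1\Phi_n=(n-1)\Phi_{n-1}$ fixes the coefficients:
\begin{equation}
\Phi_n=\sum_{s=2}^n\frac{(s)_{n-s}}{(n-s)!\,(2s)_{n-s}}\,\pa^{n-s}W^{(s)},\qquad n\geq2,
\label{inverse}
\end{equation}
where $(z)_j=z(z+1)\cdots(z+j-1)$.

Only even spins survive. Put $u(z)=\sum_nz^nu_n$ and recall that $J^a_me^{zL^J_{-1}}=e^{zL^J_{-1}}\sum_{j=0}^m\binom mjz^{m-j}J^a_j$. Then both $U=u(z)^\top$ and $U=e^{zL^J_{-1}}u(-z)$ satisfy $J^a_mU=z^mUt^a$ for $m\geq1$. They agree at $z=0$, and the lowest term of their difference would be a singular vector. So they are equal, and
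\begin{equation}
\sum_nz^n\Phi_n=e^{zL_{-1}}\sum_n(-z)^n\Phi_n .
\label{reflect}
\end{equation}
For odd $s$ this expresses $\Phi_s$ through derivatives of lower $\Phi_n$, and hence $W^{(s)}=0$.

Finally, suppose that $k_1$ is irrational or at least $s$, so that there are no null relations up to weight $s$. Replace ${\sf J}_{-1}$ by a numerical antisymmetric matrix $X$, and all other modes by zero. This kills derivatives and turns normal ordered products into ordinary products. By (\ref{un}), for even $s$,
\begin{equation}
W^{(s)}\longmapsto\frac{\tr X^s}{2Ns\ka_1\prod_{j=1}^{s-1}\big(j\ka_1-2N+1-(-1)^j\big)}+\text{products of traces}.
\end{equation}
For $s<2N$, the invariant $\tr X^s$ is not a polynomial in lower invariants. In this range $W^{(s)}$ is thus a new generator: it cannot be made from products and derivatives of currents of lower spin.

\subsection{Primary higher spin $s$ current}

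Assume $c>1$, which for integer levels excludes only $k_1=k_2=1$. The Virasoro module generated by the vacuum, or by a primary of weight $s'>0$, is then irreducible. It contains a unique sequence of descendants ${\cal V}_{s',l}|s'\rangle$, of level $l$, with ${\cal V}_{s',0}=1$ and
\[
L_m{\cal V}_{s',l}|s'\rangle=\big[s'+l-m+(m-1)h\big]{\cal V}_{s',l-m}|s'\rangle,\qquad m\geq1 .
\]
These are the standard descendants in the OPE of two fields of weight $h$ \cite{BPZ}. Define
\begin{equation}
\hW^{(0)}=\vac,\qquad \hW^{(s)}=\Phi_s-\sum_{s'<s}{\cal V}_{s',s-s'}\hW^{(s')} .
\label{What}
\end{equation}
Suppose that the lower $\hW^{(s')}$ are primary. By (\ref{chain}), $L_m\hW^{(s)}$ is a multiple of $\Phi_{s-m}-\sum_{s'\leq s-m}{\cal V}_{s',s-m-s'}\hW^{(s')}$, which is zero by definition. So \emph{each $\hW^{(s)}$ is a primary coset current}.

For $s=2$ and for odd $s$, (\ref{Phi2}) and (\ref{reflect}) place $\hW^{(s)}$ inside the sum of the irreducible modules of lower primaries, so it vanishes. For even $s\geq4$, section 4.3 shows that its norm is not identically zero. The cases $s=4,6$ are written out in Appendix $A$.

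\section{Three-point functions with two scalars for all even spins}

The zero modes of all the $\Phi_n$ are collected into one generating function. The recursion (\ref{KZrec}) turns into a differential equation for it, which is solved exactly.

\subsection{Zero modes and the two-point function}

Let $R$ be the tensor representation whose Young diagram has $q<N$ rows of length $p$. Its generators $t^a_R$ are chosen antisymmetric, and its Casimir is
\begin{equation}
C_R=pqr,\qquad r=2N-1+p-q .
\end{equation}
The vector, adjoint and symmetric traceless representations have $(p,q)=(1,1)$, $(1,2)$ and $(2,1)$. At an integer level, $R$ is assumed to be integrable.

As in \cite{Ahn}, we consider three kinds of states that are killed by the positive modes of $J$ and $K$.
\begin{itemize}
\item On $|(0;R)\rangle$, $J_0$ acts in $R$ and $K_0=0$. The weight is $\frac12C_R\big(\frac1{\ka_1}-\frac1{\ka_1+k_2}\big)$.
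\item On $|(R;R)\rangle$, the roles of the two currents are exchanged.
\item The state $|(R;0)\rangle$ is the singlet in $R\otimes R$. Its weight is $\frac12C_R\big(\frac1{\ka_1}+\frac1{\ka_2}\big)$.
\end{itemize}
By Schur's lemma, the zero mode of a coset current is a number on each of them. We write $w_s$ and $\hw_s$ for the eigenvalues of $W^{(s)}_0$ and $\hW^{(s)}_0$. For the scalar ${\cal O}$ that pairs the state with its antiholomorphic copy,
\begin{equation}
\langle{\cal O}(z_1){\cal O}(z_2)W^{(s)}(z_3)\rangle
=w_s\Big(\frac{z_{12}}{z_{13}z_{23}}\Big)^s\langle{\cal O}(z_1){\cal O}(z_2)\rangle .
\end{equation}

Let $o(\phi)$ be the zero mode of $\phi\in V_1$ on ground states in $R$. Normal ordering gives \cite{FZ}
\begin{equation}
o(J^a_{-m}\phi)=(-1)^{m-1}o(\phi)\,t^a_R,\qquad m\geq1 .
\label{zhu}
\end{equation}
For $R=v$, comparison with (\ref{pair}) shows that $(\phi,u_n)=(-1)^no(\phi)^\top$ for $\phi$ of weight $n$. Hence, at total weight $n$,
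\begin{equation}
(\phi\otimes\tilde\phi,\Phi_n)=\frac{(-1)^n}{2N}\tr\big(o(\phi)\,o(\tilde\phi)^\top\big)
=(-1)^n\langle(v;0)|\,o(\phi\otimes\tilde\phi)\,|(v;0)\rangle .
\label{dual}
\end{equation}
Quasiprimaries are orthogonal to derivatives. So any quasiprimary coset current $\Psi$ of even spin $s$ has the eigenvalue $(\Psi,W^{(s)})$ on $|(v;0)\rangle$. This characterizes $W^{(s)}$: \emph{every such current orthogonal to it decouples from $(v;0)$}.

The two-point function of such currents is $(\Psi,\Psi')z^{-2s}$, and primaries are orthogonal to all descendants. Therefore
\begin{equation}
\langle W^{(s)}(z)W^{(s)}(0)\rangle=\frac{w_s(v;0)}{z^{2s}},\qquad
\langle\hW^{(s)}(z)\hW^{(s)}(0)\rangle=\frac{\hw_s(v;0)}{z^{2s}} .
\label{norm}
\end{equation}

For a given state, define $G(x)=\sum_n(-x)^no(\Phi_n)$. Since $o(\pa^jW^{(s)})=(-1)^j(s)_jw_s$, equation (\ref{inverse}) gives
\begin{equation}
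G=1+\sum_{s\text{ even}}w_s{\cal B}_s(x),\qquad{\cal B}_s=x^s\,{}_2F_1(s,s;2s;x).
\label{global}
\end{equation}
We will find that $G=\sum_nG_ny^n$, where
\begin{equation}
y=\frac{x^2}{1-x}.
\end{equation}
To convert between the two expansions, write $y^n=\sum_{s\geq2n}\rho_{n,s}{\cal B}_s$, with $\rho_{n,2n}=1$. The operator $x^2\pa_x(1-x)\pa_x$ has eigenvalue $s(s-1)$ on ${\cal B}_s$, and it sends $y^n$ to $2n(2n-1)y^n+n^2y^{n+1}$. Thus $n^2\rho_{n+1,s}=(s-2n)(s+2n-1)\rho_{n,s}$, and for even $s$
\begin{equation}
w_s=\sum_{n=1}^{s/2}\rho_{n,s}G_n,\qquad
\rho_{n,s}=\prod_{l=n}^{s/2-1}\frac{l^2}{(s-2l)(s+2l-1)},\qquad
\rho_s\equiv\rho_{1,s}=\frac{2\,(s-1)!^2}{(2s-2)!}.
\label{convert}
\end{equation}

In the same way (\ref{What}) gives
\begin{equation}
G={\cal F}_0+\sum_{s=4,6,\dots}\hw_s{\cal F}_s .
\label{virasoro}
\end{equation}
Here ${\cal F}_s=x^s(1+\cdots)$ is the Virasoro block with external weights $h,h,h',h'$, and $h'$ is the weight of the state. This triangular system determines $\hw_s$ from $G_1,\dots,G_{s/2}$.

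\subsection{Eigenvalue equations on the states $|(0;R)\rangle$ and $|(R;R)\rangle$}

Let $F(x)=\sum_n(-x)^no(u_n)$. It is a $2N\times2N$ matrix whose entries are operators on $R$. Equations (\ref{KZrec}) and (\ref{zhu}) give
\begin{equation}
(\ka x\pa_x-\Gamma)F=\frac x{1-x}\,\mu(F),\qquad\mu(X)\equiv t^aX\,t^a_R .
\label{KZ}
\end{equation}
The map $\mu$ is minus the product of the generators on $v\otimes R^*\cong v\otimes R$. On a summand $R'$ it equals $\frac12(C_v+C_R-C_{R'})$. The summands arise by adding a box to the first row, adding one to row $q+1$, or removing the corner box. The corresponding eigenvalues are $-p$, $q$ and $r$. (For $q=N-\frac12$ the second summand is $R$ itself, with the same eigenvalue $q$.) So $\chi(\mu)=0$, where
\begin{equation}
\begin{gathered}
\chi(\zeta)=(\zeta+p)(\zeta-q)(\zeta-r)=(\zeta-N)\big(\zeta^2-(N-1)\zeta-\gamma\big)-\alpha\zeta,\\
\gamma=\frac{C_R}N,\qquad\alpha=\frac{(N+p)(N-q)(r-N)}N .
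\end{gathered}
\label{chi}
\end{equation}
The two cubics agree in the coefficients of $\zeta^3,\zeta^2,\zeta^0$ and at $\zeta=N$.

Put $A=\mu(1)=t^a\otimes t^a_R$. The matrix $\mu(A)=t^at^b\otimes t^b_Rt^a_R$ has trace part $\gamma$ and antisymmetric part $(N-1)A$. Call its symmetric traceless part $S$. Then
\begin{equation}
\mu(1)=A,\qquad\mu(A)=\gamma+(N-1)A+S,\qquad\mu(S)=\alpha A+NS,
\label{mu}
\end{equation}
where the last equation is $\chi(\mu)1=0$.

Insert $F=f_0+f_1A+f_2S$ into (\ref{KZ}), and set $g=\frac x{2-x}f_1$. Using $x\pa_x=\frac{2-x}{1-x}\,y\pa_y$ and $\big(\frac x{2-x}\big)^2=\frac y{y+4}$, the three components become
\begin{equation}
\begin{gathered}
\ka y\pa_yf_0=\gamma g,\qquad(\ka y\pa_y-N)f_2=g,\\
\big[(y+4)(\ka y\pa_y-N+1)-2\ka\big]g=y\,(f_0+\alpha f_2).
\end{gathered}
\label{system}
\end{equation}
The first two equations are solved by
\begin{equation}
f_0=\sum_{n\geq0}a_ny^n,\qquad g=\sum_{n\geq1}\frac{n\ka}\gamma a_ny^n,\qquad
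f_2=\sum_{n\geq1}\frac{n\ka}{\gamma(n\ka-N)}a_ny^n,\qquad a_0=1 .
\label{series}
\end{equation}
By (\ref{chi}), the coefficient of $y^{n+1}$ in the third equation is
\begin{equation}
2(n+1)\ka\,(2n\ka+k)\,a_{n+1}=-\frac{\chi(n\ka)}{n\ka-N}\,a_n .
\label{arec}
\end{equation}
Therefore
\begin{equation}
a_n=\frac{\big(\frac p\ka\big)_n\big(-\frac q\ka\big)_n\big(-\frac r\ka\big)_n}
{n!\,\big(\frac k{2\ka}\big)_n\big(-\frac N\ka\big)_n}\Big(-\frac14\Big)^n .
\label{an}
\end{equation}
This solution begins with $1+xA/k$, as $F$ does. The higher coefficients in $x$ are fixed by (\ref{KZ}), because $n\ka-\Gamma$ is invertible for $n\geq2$. So it is $F$.

On $|(0;R)\rangle$ only $\tilde u_0$ contributes to (\ref{Phi}), and $G=\frac1{2N}\tr F=f_0$. Substituting (\ref{an}) into (\ref{convert}) gives a terminating series with $s/2$ terms:
\begin{equation}
\boxed{\;w_s(0;R)=\frac{\rho_s\,C_R}{2Nk_1\ka_1}\,
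\hyp54{1-\frac s2,\ \frac{s+1}2,\ 1+\frac p{\ka_1},\ 1-\frac q{\ka_1},\ 1-\frac r{\ka_1}}
{1,\ 2,\ 1+\frac{k_1}{2\ka_1},\ 1-\frac N{\ka_1}}{1}.\;}
\label{w0R}
\end{equation}
The currents are symmetric under the exchange of $(J,k_1)$ with $(K,k_2)$. So $w_s(R;R)$ is (\ref{w0R}) with $k_2$ in place of $k_1$.

\subsection{Eigenvalue equation on the state $|(R;0)\rangle$}

Now both factors contribute. A tilde marks quantities of the second factor. For $X,Y$ in the span of $1,A,S$, let $\beta(X,Y)$ be the value of $\frac1{2N}\tr(X^\top\tilde Y)$ on the singlet. There $\tilde t^a_R$ acts as $-t^a_R$, and $(t^a)^\top=-t^a$. Hence $\beta(\mu X,Y)=\beta(X,\mu Y)$.

The matrices $1,A,S$ are mutually orthogonal, because they have different symmetry types. Then (\ref{mu}) gives
\[
\beta(1,1)=1,\qquad\beta(A,A)=\beta(1,\mu A)=\gamma,\qquad\beta(S,S)=\beta(A,\mu S)=\alpha\gamma .
\]
It follows that
\begin{equation}
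G=f_0\tilde f_0+\gamma\Big(1+\frac4y\Big)g\tilde g+\alpha\gamma f_2\tilde f_2\equiv\sum_nb_ny^n .
\end{equation}
Let $a_i$ and $\tilde a_j$ be (\ref{an}) at the levels $k_1$ and $k_2$, and abbreviate $\xi=i\ka_1$, $\eta=j\ka_2$. With (\ref{series}) we arrive at
\begin{equation}
\boxed{\;\begin{gathered}
w_s(R;0)=\sum_{n=1}^{s/2}\rho_{n,s}\,b_n,\\
b_n=\sum_{i+j=n}a_i\tilde a_j\left[1+\frac{\xi\eta}\gamma\Big(1+\frac\alpha{(\xi-N)(\eta-N)}\Big)\right]
+\frac4\gamma\sum_{i+j=n+1}\xi\eta\,a_i\tilde a_j .
\end{gathered}\;}
\label{wR0}
\end{equation}
For example,
\begin{equation}
w_2(R;0)=b_1=\frac{C_R(\ka_1+\ka_2)(\ka_1+k_2)}{2Nk_1k_2\ka_1\ka_2},
\end{equation}
in agreement with (\ref{Phi2}) and the weight of $(R;0)$.

When $\ka_1/\ka_2$ is irrational, Appendix $C$ combines the two sums into one sum of products:
\begin{equation}
b_n=\frac{2(\ka_1+\ka_2)}\gamma\sum_{\substack{i+j=n+1\\ i,j\geq1}}
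\frac{\xi\eta\,(\xi+\eta-2N+2)\,a_i\tilde a_j}{(\xi-\eta+\ka_2)(\eta-\xi+\ka_1)},\qquad n\geq1 .
\label{bfact}
\end{equation}

\subsection{Further higher spin currents and their eigenvalues}

The construction (\ref{uward}), (\ref{Phi}), (\ref{Ws}) also works with $t^a_R$ in place of $t^a$, and with the prefactor $1/\dim R$ in (\ref{Phi}). The condition (\ref{allowed}) is then the integrability of $R$, and the $u_n$ are computed from (\ref{rec}). This gives a quasiprimary current $W^{(s)}_R$ for every $R$.

Equation (\ref{dual}) holds with $v$ replaced by $R$, and the bilinear form is symmetric. Applying this to the currents, and then to their seeds in $V_1$, we find
\begin{equation}
(W^{(s)}_R)_0|(v;0)\rangle=w_s(R;0)|(v;0)\rangle,\qquad
(W^{(s)}_R)_0|(0;v)\rangle=w_s(0;R)|(0;v)\rangle .
\end{equation}
So (\ref{w0R}) and (\ref{wR0}) also give the couplings of all these currents to the vector scalars. Appendix $B$ shows that, at irrational levels, three of them span all $O(2N)$ invariant quasiprimaries of spin $4$.

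\section{The level $k_1=1$ and the large $N$ 't Hooft limits}

We now take $R=v$. The formulas simplify at $k_1=1$, where they can be compared with earlier results. In sections 4.1-4.3 we write $k=k_2$ and $\ka=\ka_2$.

\subsection{Three-point functions at finite $N$ and $k_2$}

For $k_1=1$ one has $r=\ka_1$, so (\ref{an}) terminates and $f_0=1+y/2N$. Only $i=1$ remains in (\ref{bfact}), and
\[
b_n=\frac{(\ka+2N-1)(n\ka+1)}{2N-1-(n-1)\ka}\,\tilde a_n .
\]
The extra factors shift two of the parameters in (\ref{an}). On $|(v;0)\rangle$ this gives
\begin{equation}
G=\hyp32{1+\frac1\ka,\ -\frac1\ka,\ -1-\frac{2N-1}\ka}{\frac k{2\ka},\ -\frac N\ka}{-\frac y4}.
\label{Gplus}
\end{equation}
Each coefficient is a rational function of $k$, so the result extends from irrational to integer $k$. For every even $s$, (\ref{convert}) then yields
\begin{equation}
\begin{aligned}
w_s(0;v)&=\frac{\rho_s}{2N},\\
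w_s(v;0)&=\frac{\rho_s}{2N}\,\frac{(\ka+1)(\ka+2N-1)}{k\ka}\,
\hyp54{1-\frac s2,\ \frac{s+1}2,\ 2+\frac1\ka,\ 1-\frac1\ka,\ \frac{1-2N}\ka}
{1,\ 2,\ 1+\frac k{2\ka},\ 1-\frac N\ka}{1}.
\end{aligned}
\label{levelone}
\end{equation}

\subsection{The higher spin $4$ current}

At $k_1=1$, $V_1$ is realized by $2N$ free fermions. It has three $O(2N)$ invariant states of weight $4$, namely $\psi\pa^3\psi$, $\pa\psi\pa^2\psi$ and $(\psi\pa\psi)^2$. Two combinations are the seeds of $TT$ and $\pa^2T$. By section 2.2 there is at most one invariant primary of spin $4$, so $\hW^{(4)}$ can be compared directly with \cite{Ahn}. Appendix $C$ gives
\begin{equation}
\begin{aligned}
\hw_4(0;v)&=\frac{(2N-1)(k+2)(k+4N-5)}{8N(k+2N-2)(k+2N-1)(5c+22)},\\
\frac{\hw_4(v;0)}{\hw_4(0;v)}&=\frac{(k+2N-1)(k+3N-1)(k+4N-3)(3k+8N-5)}{k\,(k+N-2)(k+2N-2)(3k+4N-4)} .
\end{aligned}
\label{spin4}
\end{equation}

These eigenvalues factorize, unlike the finite $N$ expressions in section 2.3.4 of the preprint \cite{Ahn}. In the ratio obtained there, a quotient of two cubics in $k$ stands in place of $(k+3N-1)/(k+N-2)$. The two results agree in the 't Hooft limit but are not equal. At $k=1$ and large $N$, that quotient tends to $11/3$ rather than $3$.

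The case $k=1$ gives an independent test, because the coset is then the $\mathbb Z_2$ orbifold of a free boson. The state $(v;0)$ is the $U(1)$ current. Indeed (\ref{Gplus}) reduces to $(1+y)^2=1+x^2+x^2/(1-x)^2$, which is its four-point function. The state $(0;v)$ is a vertex operator of weight $h'=1/4N$. The spin $4$ primary of the boson has the eigenvalues $-6$ and $h'(4h'-1)$ on these two states \cite{DN}. Their ratio is $24N^2/(N-1)$, which is exactly (\ref{spin4}) at $k=1$.

\subsection{The large $N$ 't Hooft limit with $k_1=1$}

Let $N\to\infty$ with $\la=2N/\ka\in(0,1)$ and $s$ fixed, and define
\begin{equation}
\Pi_s(\la)=\prod_{j=1}^{s-1}\frac{j+\la}{j-\la}.
\end{equation}
We use the Pfaff-Saalsch\"utz formula
\begin{equation}
\hyp32{-n,\ a,\ b}{d,\ e}{1}=\frac{(d-b)_n(e-b)_n}{(d)_n(e)_n},\qquad d+e=a+b-n+1 .
\label{PS}
\end{equation}
In the limit, two pairs of parameters cancel in (\ref{levelone}). What remains is (\ref{PS}) with $n=\frac s2-1$, $a=\frac{s+1}2$, $b=-\la$, $d=\frac{3-\la}2$ and $e=1-\frac\la2$. Its value is $(2+\la)_{s-2}/(2-\la)_{s-2}$, while the rational prefactor tends to $(1+\la)/(1-\la)$. Hence $w_s(v;0)/w_s(0;v)\to\Pi_s(\la)$.

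The primary currents have the same limit. At bounded weights and order by order in $x$, the Virasoro blocks obey ${\cal F}_0=1+\frac{2hh'}c{\cal B}_2+O(c^{-2})$ and ${\cal F}_s={\cal B}_s+O(c^{-1})$, see for example \cite{HU}. Here $c\simeq N(1-\la^2)$ and $G-1=O(c^{-1})$. Comparing (\ref{global}) with (\ref{virasoro}) inductively in $s$ gives
\begin{equation}
\hw_s=w_s+O(c^{-2}),\qquad s\geq4 .
\label{same}
\end{equation}
By (\ref{norm}), the couplings of the unit normalized primary are $C_+^{(s)}=\hw_s(v;0)^{1/2}$ and $C_-^{(s)}=\hw_s(0;v)/\hw_s(v;0)^{1/2}$. For every even $s\geq4$ we obtain
\begin{equation}
\frac{C_+^{(s)}}{C_-^{(s)}}\to\Pi_s(\la),\qquad
N\big(C^{(s)}_\pm\big)^2\to\frac{(s-1)!^2}{(2s-2)!}\,\Pi_s(\pm\la).
\end{equation}
These are the bulk couplings of \cite{AKP}, in the normalized form quoted in \cite{HU}, at $c=N(1-\la^2)$. The ratio at $s=4$ is the large $N$ result of \cite{Ahn}.

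\subsection{The large $N$ limit of the stringy coset model}

Let $N\to\infty$ with both $\la_i=2N/\ka_i\in(0,1)$ fixed. The supersymmetric levels $k_i=2N-2$ correspond to $\la_i=\frac12$. The series in (\ref{w0R}) becomes
\[
\sum_{j\geq0}\frac{(1-\frac s2)_j(\frac{s+1}2)_j(1-\la_1)_j}{(j+1)!\,(\frac{3-\la_1}2)_j(1-\frac{\la_1}2)_j}
=\frac{1-\la_1}{s(s-1)}\left[1-\hyp32{-\frac s2,\ \frac{s-1}2,\ -\la_1}{\frac{1-\la_1}2,\ -\frac{\la_1}2}{1}\right].
\]
By (\ref{PS}), the last function equals $-\Pi_s(\la_1)$. Therefore
\begin{equation}
4N^2\,w_s(0;v)\to\frac{\rho_s\,\la_1^2}{s(s-1)}\,\big[1+\Pi_s(\la_1)\big],
\end{equation}
and the same holds for $w_s(v;v)$ with $\la_2$.

For the state $(v;0)$, (\ref{an}) gives $i\ka_1^2a_i\to e_i\equiv(-1)^{i-1}(i-1)!/(i-\la_1)_i$ for $i\geq1$. Define $\tilde e_j$ in the same way with $\la_2$. Since $\gamma\to2$ and $\alpha\simeq N^2$, the coefficients in (\ref{wR0}) tend to
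\begin{equation}
\begin{aligned}
4N^2b_n\to{}&\frac{\la_1^2e_n+\la_2^2\tilde e_n}n+2\la_1\la_2\sum_{i+j=n+1}e_i\tilde e_j\\
&+\frac{\la_1\la_2}2\sum_{i+j=n}e_i\tilde e_j\left[1+\frac{\la_1\la_2}{(2i-\la_1)(2j-\la_2)}\right],
\end{aligned}
\end{equation}
with $i,j\geq1$. Now $c$ is of order $N^2$, so again $G-1=O(c^{-1})$. Thus (\ref{same}) holds, and these limits apply to the primary currents too.

\section{Conclusions and outlook}

All currents of the coset (\ref{coset}) are given by (\ref{lift}). For the even spin currents (\ref{Ws}), the two-point functions and the three-point functions with scalars in rectangular representations are known in closed form at finite $N,k_1,k_2$. This includes the adjoint representation and the odd orthogonal groups, and Appendix $A$ supplies a primary spin $6$ current. For the primary currents of general spin, the finite $N$ answer is the solution of the triangular system (\ref{virasoro}); we have no closed form for it.

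Several questions remain.

$\bullet$ The OPEs

Only the central term in the OPE of $W^{(s)}$ with itself has been computed. The seeds may be convenient variables for the remaining structure constants.

$\bullet$ Other representations

Equation (\ref{KZ}) holds for every $R$. When $v\otimes R$ has more summands, it no longer closes on three functions.

$\bullet$ Supersymmetry

The ${\cal N}=1$ currents given by (\ref{lift}) have not been arranged into multiplets. The ${\cal N}=2$ multiplets of \cite{Ahn} involve nonvacuum modules of the second factor and are not treated here.

$\bullet$ The bulk dual of the stringy model

A candidate dual should reproduce the couplings of section 4.4.

\appendix

\section{The primary higher spin $4,6$ currents}

From (\ref{Ws}),
\begin{equation}
\begin{aligned}
W^{(4)}&=\Phi_4-\tfrac12\pa\Phi_3+\tfrac1{10}\pa^2\Phi_2,\\
W^{(6)}&=\Phi_6-\tfrac12\pa\Phi_5+\tfrac19\pa^2\Phi_4-\tfrac1{72}\pa^3\Phi_3+\tfrac1{1008}\pa^4\Phi_2 .
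\end{aligned}
\end{equation}
It remains to subtract the projections on quasiprimary Virasoro descendants. An orthogonal basis of those of the vacuum is
\[
\begin{gathered}
\Lambda_4=\big(L_{-2}^2-\tfrac35L_{-4}\big)\vac,\qquad
\Lambda_6=\big(L_{-3}^2-\tfrac85L_{-4}L_{-2}-\tfrac47L_{-6}\big)\vac,\\
\Lambda_6'=\big(L_{-2}^3-\tfrac95L_{-4}L_{-2}-\tfrac67L_{-6}\big)\vac+\tfrac{93}{70c+29}\Lambda_6 .
\end{gathered}
\]
Their norms are, in this order,
\[
\frac{c(5c+22)}{10},\qquad\frac{36c(70c+29)}{175},\qquad\frac{3c(2c-1)(5c+22)(7c+68)}{4(70c+29)} .
\]
By (\ref{chain}), their overlaps with $\Phi_4$ or $\Phi_6$ are
\[
\frac{h(5h+1)}5,\qquad-\frac{2h(14h+1)}{35},\qquad\frac{hQ}{70c+29},
\]
where $Q=(70c+29)h^2+(42c-57)h+8c-2$. The quasiprimary $(L_{-2}-\frac16L_{-1}^2)\hW^{(4)}$ has norm $\frac12(c+24)$ and overlap $h+\frac23$, both in units of the norm of $\hW^{(4)}$. Hence
\begin{equation}
\begin{aligned}
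\hW^{(4)}={}&W^{(4)}-\frac{2h(5h+1)}{c(5c+22)}\Lambda_4,\\
\hW^{(6)}={}&W^{(6)}-\frac{2(3h+2)}{3(c+24)}\Big(L_{-2}-\frac16L_{-1}^2\Big)\hW^{(4)}
+\frac{5h(14h+1)}{18c(70c+29)}\Lambda_6\\
&-\frac{4hQ}{3c(2c-1)(5c+22)(7c+68)}\Lambda_6' .
\end{aligned}
\label{46}
\end{equation}
These formulas remain valid at $c=1$. On a state of weight $h'$, the zero mode of $\Lambda_4$ is $h'(5h'+1)/5$, and $G_1=2hh'/c$. Together with $w_4=G_2+G_1/10$, this gives for arbitrary levels
\begin{equation}
\hw_4=G_2+\frac{c+4-10hh'-2h-2h'}{2(5c+22)}\,G_1 .
\label{hw4}
\end{equation}

\section{The space of spin $4$ currents}

At irrational $k_1$, the $O(2N)$ invariant states of weight $4$ in $V_1$ have the basis $\pa^2\omega$, $\tr\,{\sf J}_{-1}^4\vac$,
\[
P_1=\big(J^a_{-3}J^a_{-1}-\tfrac34J^a_{-2}J^a_{-2}\big)\vac,\qquad
P_2=J^a_{-1}J^a_{-1}\omega,
\]
where $\omega=J^a_{-1}J^a_{-1}\vac$. There is one invariant state of weight $3$. So at irrational levels the coset has three invariant quasiprimaries of spin $4$. One is $\Lambda_4$, and the other two can be chosen primary.

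Suppose that $\sum_Rx_RW^{(4)}_R=0$. Pairing the seeds with a quasiprimary singlet $P$ gives $\sum_Rx_R\,o(P)|_R=0$. The state $P_1$ is quasiprimary, with $o(P_1)=C_R/4$, while $o(\pa^2\omega)=6C_R$. The relation therefore extends to all four basis states. By (\ref{zhu}) and (\ref{mu}),
\[
o(P_2)=C_R^2,\qquad o\big(\tr\,{\sf J}_{-1}^4\vac\big)=\tr\,\mu^4(1)=2C_R\big(\gamma+(N-1)^2+\alpha\big).
\]
Thus $\sum_Rx_RC_R\,(1,C_R,N\alpha)=0$. For the vector, adjoint and symmetric representations, the three rows $(1,C_R,N\alpha)$ have determinant $2N(2N-3)(2N+1)\neq0$. The three currents $W_R^{(4)}$ are therefore a basis.

As an example of (\ref{primarycond}), we find the primary whose seed has no $d$ tensor. Both $P_1$ and $P_2$ are killed by $L_1^J$. With $n_g=N(2N-1)$, the commutators give
\[
\begin{aligned}
L^J_2P_1&=3\omega,&J^a_1J^a_1P_1&=10(N-1)\omega,\\
L^J_2P_2&=2(k_1n_g+2\ka_1)\omega,\qquad&J^a_1J^a_1P_2&=4k_1\ka_1(n_g+2)\omega .
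\end{aligned}
\]
Whenever (\ref{allowed}) holds, (\ref{lift}) therefore gives a primary current for the seed
\begin{equation}
(3\ka_2+5N-5)P_2-2\big[\ka_2(k_1n_g+2\ka_1)+k_1\ka_1(n_g+2)\big]P_1 .
\end{equation}
For $N=4$ and $k_1=1$ this is $3(k_2+11)(P_2-28P_1)$. It is proportional to the $K$ independent part of the field $W^{(4')}$ found in \cite{Ahn} for these values.

In that special case the seed is killed separately by $L_1^J$, $L_2^J$ and $J^a_1J^a_1$. It is then orthogonal to $\pa^2\omega$, $L^J_{-2}\omega$ and $P_2$, although it lies in their span. By unitarity it vanishes, so this second primary is a null field there.

\section{Derivation of (\ref{bfact}) and (\ref{spin4})}

By (\ref{chi}), the square bracket in (\ref{wR0}) equals
\[
\frac1{\gamma(\xi-\eta)}\left[\frac{\eta\,\chi(\xi)}{\xi-N}-\frac{\xi\,\chi(\eta)}{\eta-N}\right].
\]
Use (\ref{arec}) to raise $i$ in the first term and $j$ in the second. Then $b_n$ is the sum over $i+j=n+1$, $i,j\geq1$, of $\xi\eta\,a_i\tilde a_j/\gamma$ times
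\[
4-\frac{2(2\xi-2\ka_1+k_1)}{\xi-\eta-\ka_1}+\frac{2(2\eta-2\ka_2+k_2)}{\xi-\eta+\ka_2}
=\frac{2(\ka_1+\ka_2)(\xi+\eta-2N+2)}{(\xi-\eta+\ka_2)(\eta-\xi+\ka_1)} .
\]
This is (\ref{bfact}).

For (\ref{spin4}), put $k_1=1$, $\ka=\ka_2$, $\nu=2N-1$ and $Z=\ka(\ka+1)$. Then $2h=1+\nu/\ka$ and
\[
5c+22=\frac Y{2Z},\qquad Y=(5\nu+49)Z-5\nu^3+5\nu .
\]
On $|(0;v)\rangle$ we have $2h'=1-\nu/(\ka+1)$, $G_1=1/2N$ and $G_2=0$. The numerator in (\ref{hw4}) is $\nu H/2Z$, where
\[
H=Z-(\nu-2)(\nu-3)=(k+2)(k+4N-5).
\]
This gives the first line of (\ref{spin4}).

On $|(v;0)\rangle$ we have $h'=h$. The numerator is $\nu H'/2\ka Z$, where $H'=\ka^3-13Z-\ka\nu^2-5\nu(\ka+1)$. From (\ref{Gplus}),
\[
G_1=\frac{(\ka+1)(\ka+\nu)}{2Nk\ka},\qquad
\frac{G_2}{G_1}=\frac{\nu(2\ka+1)(\ka-1)}{2\ka(3\ka+1-\nu)(2\ka-1-\nu)} .
\]
The second line of (\ref{spin4}) now follows from the polynomial identity
\[
(2\ka+1)(\ka-1)\,Y+(3\ka+1-\nu)(2\ka-1-\nu)\,H'=\ka\,(2\ka+3+\nu)(3\ka+2+\nu)\,H,
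\]
which is checked by comparing the five powers of $\nu$.

\end{document}
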